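\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\Gr{\mathcal{G}}
\def\Cov{\operatorname{Cov}}
\def\Var{\operatorname{Var}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\ii{\mathsf{i}}

\title[$\beta$-corners processes at all temperatures]{Fluctuations of $\beta$-corners processes at all temperatures and the free field on the roots of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the global fluctuations of the $\beta$-corners process with an arbitrary bounded top row of length $N$, when $\beta$ depends on $N$. If $\beta N\to\infty$, at any rate, the height function converges to a pull-back of the Gaussian free field. If $\beta N$ has a finite limit, we obtain an explicit Gaussian field that interpolates between the free field and a pinned Kiefer process. At $\beta=\infty$ the model becomes the discrete Gaussian free field of Gorin and Marcus, which lives on the roots of all derivatives of a polynomial. We prove that it converges to the continuum free field, that its covariance converges pointwise to the Green's function, and that its variance grows logarithmically with an explicit constant. No regularity of the limiting top row is needed.
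\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Preface}
The eigenvalues of the nested corners of a random matrix form a two-dimensional array, whose law makes sense for every $\beta>0$. At fixed $\beta$, several such arrays are known to fluctuate like the Gaussian free field (GFF). This paper answers two questions about the ends of the temperature range. To our knowledge both have remained open.

The first concerns zero temperature. Gorin and Marcus \cite{GM} showed that as $\beta\to\infty$ the array freezes on the roots of the derivatives of a polynomial, with fluctuations that they named a \emph{discrete Gaussian free field}. Does this field converge to the continuum GFF as the degree grows? Its lattice is irregular, and its conductances have long range and both signs, so the usual convergence theorems for discrete free fields do not apply.

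The second concerns high temperature. Benaych-Georges, Cuenca and Gorin \cite{BCG} found a new law of large numbers when $\beta$ is of order $1/N$. What are the fluctuations in that regime, and how small can $\beta$ be before the GFF is lost?

\subsection{The model}
Let $\theta=\beta/2>0$, and fix a top row $x^N=(a_1\le\dots\le a_N)$ in $[-1,1]$. The rows $x^{N-1},\dots,x^1$, each listed in increasing order, are defined by
\begin{equation}\label{step}
P_{n-1}(z)=P_n(z)\sum_{i=1}^n\frac{w^n_i}{z-x^n_i},\qquad P_n(z)=\prod_{i=1}^n(z-x_i^n).
\end{equation}
Here the vectors $w^n$ are independent and have the Dirichlet distribution with all parameters equal to $\theta$. When the $a_i$ are distinct, the Dixon--Anderson formula \cite{An} shows that the array has density proportional to
\[
\prod_{n=1}^{N-1}\ \prod_{i<j}|x_i^n-x_j^n|^{2-2\theta}\prod_{i,j}|x^n_i-x_j^{n+1}|^{\theta-1}
\]
on interlacing configurations. This is the \emph{$\beta$-corners process} with top row $a$. For $\beta=1,2,4$ it describes the corners of a uniformly random self-adjoint matrix with spectrum $a$, see \cite{Ne}. We review what is known in three regimes.

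\smallskip
\noindent\emph{Fixed temperature.} The GFF was found for Wigner matrices in \cite{Bo}, and for the $\beta$-Jacobi corners process in \cite{BoG}. For uniformly random discrete arrays with a deterministic top row, which correspond to $\beta=2$, it was found in \cite{Pe,BuG}. The geometry of the liquid region for general top rows was studied in \cite{Me,DM}.

\smallskip
\noindent\emph{High temperature.} When $N\theta\to\gamma\in(0,\infty)$, the limiting distribution of each row was computed in \cite{BCG}. Central limit theorems in this regime are available for single log-gases, for example in \cite{Tr,HL}.

\smallskip
\noindent\emph{Zero temperature.} Suppose that the $a_i$ are distinct. Let $\bar P_n=\frac{n!}{N!}P_N^{(N-n)}$, and denote its roots by $\bar x_i^n$. By \cite{GM}, as $\theta\to\infty$ with $N$ fixed, $\sqrt\theta\,(x_i^n-\bar x_i^n)$ converges to a Gaussian array $\xi_i^n$. It has $\xi^N=0$ and density proportional to
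\begin{equation}\label{dGFF}
\exp\Bigg(\sum_{n=1}^{N-1}\Bigg[\sum_{i<j}\frac{(\xi_i^n-\xi_j^n)^2}{(\bar x_i^n-\bar x_j^n)^2}-\frac12\sum_{i,j}\frac{(\xi_i^n-\xi_j^{n+1})^2}{(\bar x_i^n-\bar x_j^{n+1})^2}\Bigg]\Bigg).
\end{equation}
This is the discrete Gaussian free field, normalized here by $\sqrt\theta$. Local limits of its analogue on the roots of Hermite polynomials were obtained in \cite{GK}.

\subsection{Main results and methods}
From now on $a$ and $\theta$ depend on $N$. Our standing assumption is that
\begin{equation}\label{assume}
\frac1N\sum_{i=1}^N\delta_{a_i}\to\mu\ \text{ weakly, where $\mu$ is not a point mass.}
\end{equation}
Set $\sigma^2=N/(1+N\theta)$. For $t\in(0,1]$ let $n_t=\lceil tN\rceil$, and define the height function $H_N(x,t)=\#\{i:x_i^{n_t}>x\}$. Its normalized fluctuation is
\[
h_N=\sigma^{-1}(H_N-\E H_N),
\]
which we extend by zero outside $[-1,1]\times(0,1]$. For $f\in C^1[-1,1]$ we put
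\[
Z^N_t(f)=\int f'(x)h_N(x,t)\,dx=\frac1\sigma\sum_i\big(f(x_i^{n_t})-\E f(x_i^{n_t})\big).
\]

\begin{theorem}\label{TCLT}
Assume \eqref{assume} and $N\theta\to\gamma\in[0,\infty]$. The variables $Z_t^N(f)$, for $t\in(0,1]$ and $f\in C^1[-1,1]$, converge in finite-dimensional distributions to a centered Gaussian family $Z_t(f)$. Its covariance depends only on $\mu$ and $\gamma$, and is continuous in $\gamma\in[0,\infty]$.

Moreover, for each $p>1$ the field $h_N$ converges in law in $H^{-p}(\R^2)$ to a centered Gaussian field $h$. For a test function $\varphi$, with $\varphi_t(x)=\int_0^x\varphi(y,t)dy$, we have
\[
\Var\langle h,\varphi\rangle=\int_0^1\!\!\int_0^1\Cov\big(Z_t(\varphi_t),Z_s(\varphi_s)\big)\,ds\,dt.
\]
\end{theorem}

Identifying the limit takes some notation. Let $\HH$ be the upper half-plane and $G(\omega)=\int\frac{\mu(dy)}{\omega-y}$. The \emph{liquid region} $\mathcal D$ consists of the points $(x,t)\in\R\times(0,1)$ for which
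\begin{equation}\label{saddle}
(\omega-x)\,G(\omega)=1-t
\end{equation}
has a solution $\omega\in\HH$. By Lemma \ref{Lmap} the solution $\Omega(x,t)$ is unique, and $\Omega:\mathcal D\to\HH$ is a homeomorphism. We write
\[
\rho(x,t)=-\frac1\pi\Im G(\Omega(x,t)),\qquad \Gr(\omega,\omega')=\log\left|\frac{\omega-\overline{\omega'}}{\omega-\omega'}\right|.
\]
The GFF on $\HH$ with Dirichlet boundary conditions is the centered Gaussian field $\mathcal F$ with covariance $\Gr/(2\pi)$.

Next, let $(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$. Given $\alpha,\gamma$ and a sequence $\phi=(\phi_k)$, set $\chi_k=(\alpha)_k/(\gamma)_k$ and
\begin{equation}\label{V}
\begin{split}
V_{kl}(\alpha,\gamma;\phi)=\sum_{q=0}^{\min(k,l)-1}\bigg[&\Big(\frac1{k-q}+\frac1{l-q}\Big)(\chi_{k+l-q}\chi_q-\chi_k\chi_l)\,\phi_{k+l-q}\phi_q\\
&-\Big(\frac1{\alpha+q}-\frac1{\gamma+q}\Big)\chi_k\chi_l\,\phi_k\phi_l\bigg].
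\end{split}
\end{equation}

\begin{theorem}\label{TCov}
In the setting of Theorem \ref{TCLT}, the following hold for $0<s\le t\le1$.
\begin{enumerate}
\item[(i)] If $\gamma=\infty$, then
\[
\Cov(Z_t(f),Z_s(g))=\frac1{2\pi^2}\iint f'(x)g'(y)\,\Gr\big(\Omega(x,t),\Omega(y,s)\big)\,dx\,dy,
\]
where the integral is over $(x,t),(y,s)\in\mathcal D$. Thus $\sqrt{\pi\theta}\,(H_N-\E H_N)$ converges to $\mathcal F\circ\Omega$, extended by zero outside $\mathcal D$.
\item[(ii)] If $0<\gamma<\infty$, define $\phi_k$ and $W_k(t)$ by the formal series
\begin{gather*}
\sum_{k\ge0}\phi_kz^k=\exp\Big(-\gamma\int\log(1-zx)\,\mu(dx)\Big),\\
\sum_{k\ge1}W_k(t)z^k=\sum_{k\ge0}\frac{(\gamma t)_k}{(\gamma)_k}\phi_kz^k\cdot\sum_{j\ge1}Z_t(x^j)\frac{z^j}j.
\end{gather*}
The $W_k(t)$ determine the $Z_t(x^j)$, and
\[
\Cov(W_k(t),W_l(s))=\frac{1+\gamma}\gamma\cdot\frac{(\gamma s)_l}{(\gamma t)_l}\cdot V_{kl}(\gamma t,\gamma;\phi).
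\]
\item[(iii)] If $\gamma=0$, then $\Cov(Z_t(f),Z_s(g))=s(1-t)\Cov_\mu(f,g)$. This is the Kiefer process of $\mu$, pinned at $t=1$.
\end{enumerate}
\end{theorem}

At zero temperature we can describe individual roots as well as averages.

\begin{theorem}\label{TZero}
Assume \eqref{assume}, with distinct $a_i$ for each $N$, and let $\xi$ be the field \eqref{dGFF}.
\begin{enumerate}
\item[(i)] For each $p>1$, the signed measure $\sqrt\pi\sum_i\xi_i^{n_t}\delta_{\bar x_i^{n_t}}(dx)\,dt$ converges in law in $H^{-p}(\R^2)$ to $\mathcal F\circ\Omega$, extended by zero.
\item[(ii)] Suppose that $(\bar x_i^n,n/N)\to\mathsf a$ and $(\bar x_j^m,m/N)\to\mathsf a'$, where $\mathsf a\ne\mathsf a'$ lie in $\mathcal D$. Then
\[
N^2\rho(\mathsf a)\rho(\mathsf a')\Cov(\xi_i^n,\xi_j^m)\to\frac1{2\pi^2}\Gr\big(\Omega(\mathsf a),\Omega(\mathsf a')\big).
\]
\item[(iii)] Suppose that $(\bar x_i^n,n/N)\to\mathsf a\in\mathcal D$. Then
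\[
N^2\rho(\mathsf a)^2\Var\xi_i^n=(1+o(1))\frac{\log N}{2\pi^2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The measure $\mu$ may have atoms, a singular continuous part or infinitely many gaps. Nothing is assumed about the spacing of the $a_i$ or the rate in \eqref{assume}. We do need the top row to be bounded, and our pointwise statements concern only $\beta=\infty$.
\end{remark}

Our starting point is a loop equation for one step of \eqref{step}. In the variable $\delta=1/(1+n\theta)$ it has smooth coefficients on the closed interval $[0,1]$, so a single linearization covers every temperature. A Poincar\'e inequality then takes us from polynomials to $C^1$ functions. For $\gamma=\infty$ the linearized equation is a transport equation with straight characteristics. The technique of linearizing loop equations across levels and solving them along characteristics is due to Gorin and Huang \cite{GH} and to Dimitrov and Knizel \cite{DK}, who used it at fixed temperature. For finite $\gamma$ we compute the covariance with Jack polynomials in two variables.

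At zero temperature we write $\xi$ as a sum of independent noises carried down the array, as was done for Hermite polynomials in \cite{GK}. We show that the carrying kernel converges to a Poisson kernel. No regularity of $\mu$ is needed here, because a circle is a descent contour for the Taylor coefficients of any real-rooted polynomial.

\subsection{Paper outline}
Section \ref{S2} contains the loop equation and the variance bound. Theorem \ref{TCLT} is proved in Section \ref{S3}. Theorem \ref{TCov} occupies Sections \ref{S4} and \ref{S5}, and Theorem \ref{TZero} occupies Section \ref{S6}.

\section{One-step analysis}\label{S2}
Here we study the passage from one row to the next. We fix a row $x\in[-1,1]^n$, write $w=w^n$, and set
\[
\delta=\frac1{1+n\theta},\qquad m_k=\frac1n\sum_ix_i^k,\qquad Y_k=\sum_iw_ix_i^k.
\]

\subsection{The loop equation}

\begin{lemma}\label{Lloop}
For every polynomial $\varphi$ in $Y_1,Y_2,\dots$,
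\begin{equation}\label{loop}
n\theta\,\E[(Y_k-m_k)\varphi]=\sum_l\E[(Y_{k+l}-Y_kY_l)\,\partial_l\varphi].
\end{equation}
Give $Y_k$ weight $k$. If $\varphi$ has weight at most $K$, then $\E\varphi$ is a polynomial in $m_1,\dots,m_K$ whose coefficients are smooth functions of $\delta\in[0,1]$ alone. It equals $\varphi(m)$ at $\delta=0$, and $\frac1n\sum_i\varphi(x_i,x_i^2,\dots)$ at $\delta=1$. Finally,
\begin{equation}\label{Ymom}
\Cov(Y_k,Y_l)=\delta(m_{k+l}-m_km_l),\qquad\E(Y_k-m_k)^4\le7\delta^2.
\end{equation}
\end{lemma}

\begin{proof}
A monomial $w^e$ of degree $d$ satisfies $(n\theta+d)\E[w_iw^e]=(\theta+e_i)\E[w^e]$. So every polynomial $\psi(w)$ satisfies
\begin{equation}\label{ibp}
\E[(n\theta w_i-\theta)\psi]=\E\Big[w_i\partial_i\psi-w_i\sum_jw_j\partial_j\psi\Big].
\end{equation}
Multiplying by $x_i^k$ and summing over $i$ gives \eqref{loop}. In particular $\E Y_k=m_k$. For a monomial $\varphi$ in $Y$ of degree $d\ge1$, equation \eqref{loop} reads
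\[
\E[Y_k\varphi]=\frac{(1-\delta)\,m_k\E\varphi+\delta\sum_l\E[Y_{k+l}\partial_l\varphi]}{1+(d-1)\delta}.
\]
Induction on $d$ gives the claims about $\E\varphi$ and the covariance. Let $X=Y_k-m_k$. Taking $\varphi=X^3$ in \eqref{loop} gives $n\theta\,\E X^4\le3\delta$. Also $\E X^4\le4\E X^2\le4\delta$. Adding these two inequalities finishes the proof.
\end{proof}

Define polynomials $L_k$ of weight $k$ by
\begin{equation}\label{Lk}
\sum_{k\ge1}L_k(Y)\frac{z^{-k}}k=\log\Big(1+\sum_{k\ge1}Y_kz^{-k}\Big).
\end{equation}
By \eqref{step}, the $k$-th power sum of the row decreases by $L_k(Y)$ in one step. We introduce the drift and the noise covariance through
\[
\mathsf b_k(\delta,m)=\E L_k(Y),\qquad\delta\,\mathsf S_{kl}(\delta,m)=\Cov(L_k(Y),L_l(Y)).
\]
The last covariance vanishes identically at $\delta=0$. Hence $\mathsf b$ and $\mathsf S$ are both polynomial in $m$ and smooth in $\delta\in[0,1]$. Taylor's formula and \eqref{Ymom} give
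\begin{equation}\label{S0}
\E|L_k(Y)-\mathsf b_k|^4\le C_k\delta^2,\qquad\mathsf S_{kl}(0,m)=\sum_{i,j}\partial_iL_k(m)\,\partial_jL_l(m)\,(m_{i+j}-m_im_j).
\end{equation}

\subsection{A uniform variance bound}
Suppose that the $x_i$ are distinct and the $w_i$ are positive. The next row $y$ consists of the zeros of $R(z)=\sum_iw_i/(z-x_i)$. Partial fractions give
\begin{equation}\label{pf}
\frac1{R(z)}=z-Y_1-\sum_j\frac{u_j}{z-y_j},\qquad\frac1{u_j}=\sum_i\frac{w_i}{(y_j-x_i)^2},\qquad\sum_ju_j=Y_2-Y_1^2\le1.
\end{equation}
We regard $y$ as a function of $w\in(0,\infty)^n$ that is homogeneous of degree zero.

\begin{lemma}\label{Lder}
If $\sum_iw_i=1$, then
\[
\frac{\partial y_j}{\partial x_i}\ge0,\qquad\sum_j\frac{\partial y_j}{\partial x_i}=1-w_i,\qquad\sum_iw_i\frac{\partial y_j}{\partial w_i}\frac{\partial y_k}{\partial w_i}=u_j\mathbf 1\{j=k\}.
\]
\end{lemma}

\begin{proof}
Differentiating $R(y_j)=0$ gives $\partial y_j/\partial x_i=u_jw_i/(y_j-x_i)^2$ and $\partial y_j/\partial w_i=u_j/(y_j-x_i)$. The derivative of \eqref{pf} at $z=x_i$ is $1/w_i=1+\sum_ju_j/(x_i-y_j)^2$, which proves the second claim. The third follows from the formula for $u_j$ if $j=k$, and from $R(y_j)-R(y_k)=0$ if $j\ne k$.
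\end{proof}

\begin{proposition}\label{Pvar}
For every top row in $[-1,1]$, every $\theta>0$, every $n\le N$ and every $1$-Lipschitz function $f$,
\[
\Var\sum_if(x_i^n)\le\min(\theta^{-1},N)\le2\sigma^2.
\]
\end{proposition}

\begin{proof}
By continuity we may take the $a_i$ to be distinct. The argument has three steps.

\smallskip
\noindent\textbf{Step 1.} We recall the Poincar\'e inequality for the Dirichlet law in $j$ variables, see \cite{Sh}. By \eqref{ibp}, the operator
\[
\sum_{i,k}w_i(\mathbf 1\{i=k\}-w_k)\partial_i\partial_k+\sum_i(\theta-j\theta w_i)\partial_i
\]
is symmetric on polynomials, with Dirichlet form $\E[\sum w_i(\partial_i\psi)^2-(\sum w_i\partial_i\psi)^2]$. On polynomials of degree $d$ it acts as $-d(d-1+j\theta)$, modulo lower degrees. So its spectral gap is $j\theta$. By approximation, every $\psi$ that is $C^1$ near the simplex satisfies
\begin{equation}\label{poinc}
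\Var\psi\le\frac1{j\theta}\,\E\sum_iw_i(\partial_i\psi)^2.
\end{equation}

\noindent\textbf{Step 2.} Let $F$ be $\Lambda$-Lipschitz for the $\ell^1$ norm. We claim that
\begin{equation}\label{onevar}
\Var\big(F(x^{j-1})\mid x^j\big)\le\Lambda^2\min\big((j\theta)^{-1},1\big).
\end{equation}
The bound by $\Lambda^2$ holds because interlacing confines $x^{j-1}$ to a set of $\ell^1$-diameter at most $2$. For the other bound, extend and mollify $F$ so that it is smooth. By Lemma \ref{Lder}, the function $\psi(w)=F(y(w))$ satisfies
\[
\sum_iw_i(\partial_i\psi)^2=\sum_ku_k(\partial_kF)^2\le\Lambda^2
\]
in the open simplex. By homogeneity, $\psi(w_1+\epsilon,\dots,w_j+\epsilon)$ satisfies the same bound, and it is smooth near the closed simplex. Apply \eqref{poinc} to it and let $\epsilon\to0$.

\smallskip
\noindent\textbf{Step 3.} For $j\ge n$ let $F_j(x)=\E[\sum_if(x_i^n)\mid x^j=x]$. Integrating Lemma \ref{Lder} along a segment gives $\|y(x,w)-y(x',w)\|_1\le\sum_i(1-w_i)|x_i-x_i'|$. Since $\E w^j_i=1/j$, induction shows that $F_j$ is $(n/j)$-Lipschitz for the $\ell^1$ norm. The variables $F_j(x^j)$ form a martingale as $j$ decreases. By \eqref{onevar}, the variance in question is at most
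\[
\sum_{j=n+1}^N\frac{n^2}{(j-1)^2}\min\Big(\frac1{j\theta},1\Big)\le\min\Big(\frac n\theta\sum_{j>n}\frac1{j(j-1)},\,N\Big)=\min(\theta^{-1},N).\qedhere
\]
\end{proof}

\section{Asymptotic Gaussian fields}\label{S3}
We first prove Theorem \ref{TCLT} for polynomials, by linearizing the evolution of the power sums. The general case then follows from Proposition \ref{Pvar}.

\subsection{Power sums}
Fix $K\in\mathbb N$ and $t_0\in(0,1)$. Constants in this subsection may depend on them, and $n$ ranges over $[t_0N,N]$. Let $p^n\in\R^K$ be the vector of the first $K$ power sums of $x^n$. Put $m^n=p^n/n$ and $X^n=(p^n-\E p^n)/\sigma$.

Write $\delta_n=1/(1+n\theta)$ and $\kappa=1/(1+\gamma)\in[0,1]$. Then $\sigma^2=N\delta_N$, $\delta_N\to\kappa$ and
\[
\frac{\delta_n}{\delta_N}=\frac1{\delta_N+(1-\delta_N)n/N}\le\frac1{t_0}.
\]
Accordingly we set $\delta(t)=\kappa/(\kappa+(1-\kappa)t)$. The limit is described by the equations
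\begin{gather}
q'(t)=\mathsf b\big(\delta(t),q(t)/t\big),\qquad q_k(1)=\int x^k\mu(dx),\label{ode}\\
\partial_tU(t,v)=t^{-1}D_m\mathsf b\big(\delta(t),q(t)/t\big)\,U(t,v),\qquad U(v,v)=I,\label{lin}\\
C(t,s)=\int_{\max(s,t)}^1U(t,v)\,\mathsf S\big(\delta(v),q(v)/v\big)\,U(s,v)^{T}\,\frac{dv}{\kappa+(1-\kappa)v}.\label{C}
\end{gather}
Since $\mathsf b_k$ involves only $m_1,\dots,m_k$, these equations are triangular and consistent as $K$ varies.

\begin{proposition}\label{Ppoly}
Under the assumptions of Theorem \ref{TCLT}, uniformly in $n$,
\[
\|X^n\|_4=O(1),\qquad\|p^n/N-q(n/N)\|_4\to0.
\]
For every $\R^K$-valued finite measure $\nu$ on $[t_0,1]$, the variable $\int X^{n_t}\cdot\nu(dt)$ converges in law to a centered Gaussian with variance $\iint\nu(dt)^TC(t,s)\nu(ds)$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} By Section \ref{S2},
\begin{equation}\label{rec}
p^{n-1}=p^n-\mathsf b(\delta_n,m^n)-\varepsilon^n,
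\end{equation}
where the $\varepsilon^n$ are martingale differences as $n$ decreases. Their conditional covariance is $\delta_n\mathsf S$, evaluated at $\delta_n$ and the moments of row $n$. By \eqref{S0}, $\|\varepsilon^n\|_4^2\le C\delta_N$, so Burkholder's inequality gives $\|\sum_{j>n}\varepsilon^j\|_4\le C\sigma$. As $\mathsf b$ is Lipschitz on $[-1,1]^K$, centering \eqref{rec} and summing gives
\[
\|X^n\|_4\le C+\frac CN\sum_{j>n}\|X^j\|_4.
\]
Gronwall's inequality yields $\|X^n\|_4=O(1)$.

\smallskip
\noindent\textbf{Step 2.} Since $\sigma\le\sqrt N$, Step 1 and \eqref{rec} give
\[
\E p^n-\E p^{n-1}=\mathsf b(\delta_n,\E m^n)+O(N^{-1/2}).
\]
The linear interpolations of $\E p^n/N$ are therefore uniformly Lipschitz, and each limit point solves \eqref{ode}. The solution is unique, which proves the second claim.

\smallskip
\noindent\textbf{Step 3.} Let $B_n=D_m\mathsf b(\delta_n,\E m^n)$. Expanding \eqref{rec} around $\E m^n$ and centering gives
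\[
X^{n-1}=(I-B_n/n)X^n-\varepsilon^n/\sigma+e^n,\qquad\|e^n\|_2\le C\sigma N^{-2}\|X^n\|_4^2.
\]
Hence, with an error of order $\sigma/N$ in $L^2$,
\[
X^n=-\frac1\sigma\sum_{j>n}U_{n,j}\,\varepsilon^j,\qquad U_{n,j}=\Big(I-\frac{B_{n+1}}{n+1}\Big)\cdots\Big(I-\frac{B_{j-1}}{j-1}\Big).
\]
The matrices $U_{n,j}$ are deterministic. By Step 2, $U_{n,j}-U(n/N,j/N)\to0$ uniformly.

Up to a negligible error, $\int X^{n_t}\cdot\nu(dt)$ is thus a sum of martingale differences $\sigma^{-1}c_j\cdot\varepsilon^j$, with bounded deterministic vectors $c_j$. The sum of their fourth moments is $O(1/N)$. The sum of their conditional variances is $N^{-1}\sum_j(\delta_j/\delta_N)\,c_j^T\mathsf Sc_j$. By Step 2, applied with $2K$ in place of $K$, it converges in probability to the stated variance. The martingale central limit theorem \cite[Corollary 3.1]{HH} completes the proof.
\end{proof}

\begin{remark}\label{Rlln}
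It follows that $q(t)$ is the moment sequence of a measure $\mu_t$ of mass $t$ on $[-1,1]$. The array $\bar x$ satisfies \eqref{rec} with $\delta_n=0$ and $\varepsilon^n=0$. So Step 2 also gives $N^{-1}\sum_i\delta_{\bar x_i^n}\to\mu_t$ when $n/N\to t>0$, with the $\mu_t$ of the case $\gamma=\infty$. This is the known limit for roots of derivatives \cite{St,HK}.
\end{remark}

\subsection{Proof of Theorem \ref{TCLT}}
Atomic measures $\nu$ in Proposition \ref{Ppoly} give the first claim for polynomials, with $\Cov(Z_t(x^k),Z_s(x^l))=C_{kl}(t,s)$. This expression is continuous in $\kappa$. By Proposition \ref{Pvar},
\begin{equation}\label{L2}
\|Z_t^N(f)\|_2\le\sqrt2\,\|f'\|_\infty,\qquad\|\langle h_N,\varphi\rangle\|_2\le\sqrt2\int_0^1\sup_{|x|\le1}|\varphi(x,t)|\,dt.
\end{equation}
Polynomials are dense in $C^1[-1,1]$. So the first bound extends the convergence, and the continuity in $\gamma$, to all $f\in C^1$.

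Proposition \ref{Ppoly} also covers $\langle h_N,\varphi\rangle$ when $\varphi$ is a polynomial times $\mathbf 1\{t\ge t_0\}$. The second bound extends this to every continuous $\varphi$. Applied to plane waves, it gives
\[
\E\|h_N\|^2_{H^{-p}}\le C\int_{\R^2}(1+|k|^2)^{-p}\,dk<\infty\qquad\text{for all }p>1.
\]
The $h_N$ have a common compact support. By Rellich's theorem they are tight in each $H^{-p}$ with $p>1$, and the theorem follows. \qed

\section{Convergence to the GFF}\label{S4}
In this section $\gamma=\infty$, so $\kappa=0$ and $\delta(t)=0$. We construct $\Omega$, solve \eqref{ode}--\eqref{C}, and recognize the answer by means of Poisson integrals.

\subsection{The complex structure}
Let $F=1/G$ and
\[
z_t(\omega)=\omega-(1-t)F(\omega),\qquad D_t=\{\omega\in\HH:\Im z_t(\omega)>0\}.
\]

\begin{lemma}\label{Lmap}
The domains $D_t$ increase with $t$. For $0<t<1$, the map $z_t:D_t\to\HH$ is a conformal bijection, and its inverse $\omega_t$ extends to a homeomorphism between the closures. We have
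\[
\mathcal D=\{(x,t):\omega_t(x)\in\HH\}\subset[-1,1]\times(0,1).
\]
On $\mathcal D$ the only solution of \eqref{saddle} in $\HH$ is $\Omega(x,t)=\omega_t(x)$, and $\Omega:\mathcal D\to\HH$ is a homeomorphism.
\end{lemma}

\begin{proof}
We use a result of Biane \cite{Bi}. For a finite positive measure $\varpi$ on $\R$, the function $\omega+\int\frac{\varpi(dy)}{\omega-y}$ maps $\{\omega\in\HH:\int|\omega-y|^{-2}\varpi(dy)<1\}$ conformally onto $\HH$, and extends to a homeomorphism of the closures.

The Nevanlinna representation of $F$ is $F(\omega)=\omega-\int y\,\mu(dy)-\int\frac{\varpi_0(dy)}{\omega-y}$. The mass of $\varpi_0$ is the variance of $\mu$, which is positive. Up to a real constant, $z_t/t$ is Biane's function for $\varpi=\frac{1-t}t\varpi_0$, and his domain is $D_t$. This proves the statement about $\omega_t$.

Put $\tau(\omega)=1-\Im\omega/\Im F(\omega)\in(0,1)$. Then $\Im z_t=(t-\tau)\Im F$, so $D_t=\{\tau<t\}$. Equation \eqref{saddle} says that $z_t(\omega)=x$, which forces $\tau(\omega)=t$. Such an $\omega$ lies in the closure of $D_t$, because $\int|\omega-y|^{-2}\varpi(dy)$ strictly decreases in $\Im\omega$. Hence $\omega=\omega_t(x)$.

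So $\Omega$ is a bijection with the continuous inverse $\omega\mapsto(z_{\tau(\omega)}(\omega),\tau(\omega))$. By invariance of domain it is a homeomorphism. Finally, the imaginary part of \eqref{saddle} reads $\int(x-y)|\omega-y|^{-2}\mu(dy)=0$, so $|x|\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{TCov}(i)}
Since $Z_1=0$, we may assume $s\le t<1$.

\smallskip
\noindent\textbf{Step 1.} Let $G_t$ be the Stieltjes transform of $\mu_t$. By \eqref{Lk}, equation \eqref{ode} says that
\begin{equation}\label{ode2}
\sum_kq_k'(t)\frac{z^{-k}}k=\log\frac{zG_t(z)}t,\qquad\text{equivalently}\qquad\partial_tG_t=-\frac{\partial_zG_t}{G_t}.
\end{equation}
Near infinity, $G\circ z_t^{-1}=t/z+O(z^{-2})$ solves the same equation, because $\partial_tz_t=1/G$. Uniqueness for \eqref{ode} gives
\begin{equation}\label{char}
G_t(z_t(\omega))=G(\omega)
\end{equation}
for large $\omega$. By analytic continuation this holds on $D_t$.

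Encode a vector $X$ by $\widehat X(z)=\sum_kX_kz^{-k}/k$. Linearizing \eqref{ode2} turns \eqref{lin} into $\partial_t\widehat X_t=-\partial_z\widehat X_t/G_t$. Therefore $\widehat X_t(z_t(\omega))$ does not depend on $t$.

\smallskip
\noindent\textbf{Step 2.} By \eqref{Lk} and \eqref{S0}, the series $\sum_{k,l}\mathsf S_{kl}z^{-k}z'^{-l}/(kl)$ at level $v$ is the covariance of $(z-y)^{-1}$ and $(z'-y)^{-1}$ under $\mu_v(dy)/v$, divided by the product of their means. Thus
\[
\frac1v\sum_{k,l}\mathsf S_{kl}\frac{z^{-k}z'^{-l}}{kl}=\frac{1/G_v(z)-1/G_v(z')}{z-z'}-\frac1v.
\]
At $z=z_v(\omega)$ and $z'=z_v(\omega')$, equation \eqref{char} gives
\begin{equation}\label{rate}
\frac{1/G_v(z)-1/G_v(z')}{z-z'}-\frac1v=\partial_v\log\frac{z_v(\omega)-z_v(\omega')}v.
\end{equation}
We insert this and Step 1 into \eqref{C}. For large $z,z'$, with $\omega=\omega_t(z)$ and $\omega'=\omega_s(z')$, we obtain
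\begin{equation}\label{Cgen}
\sum_{k,l}C_{kl}(t,s)\frac{z^{-k}z'^{-l}}{kl}=\log\frac{t(\omega-\omega')}{z_t(\omega)-z_t(\omega')}.
\end{equation}
Take $z,z'\in\HH$, and subtract the real part of \eqref{Cgen} from the real part of the same identity at $(z,\overline{z'})$. This gives
\begin{equation}\label{Cim}
2\sum_{k,l}C_{kl}(t,s)\frac{\Im z^{-k}\,\Im z'^{-l}}{kl}=\Gr(\omega,\omega')-\Gr\big(z,z_t(\omega')\big).
\end{equation}

\noindent\textbf{Step 3.} Let $\Pi_z(x)=\frac{\Im z}{\pi|z-x|^2}$, and set $\Gr=0$ when one of its arguments is real. Fix any $z'\in\HH$, so that $\omega'\in D_s\subset D_t$. As a function of $z\in\HH$, the right side of \eqref{Cim} is harmonic, since the two singularities cancel. It is continuous up to $\R$ and vanishes at infinity. So it equals
\[
\int\Pi_z(x)\,\Gr\big(\omega_t(x),\omega_s(z')\big)\,dx.
\]
Now fix $x$ with $\omega_t(x)\in\HH$. The function $z'\mapsto\Gr(\omega_t(x),\omega_s(z'))$ is positive and harmonic on $\HH$, because $\omega_t(x)\notin D_s$. It vanishes at infinity. It is continuous up to $\R$, except at $z'=x$ when $s=t$. Near that point it is at most $\log(C/|z'-x|)$, because $z_t$ is Lipschitz near $\omega_t(x)$. So its Herglotz measure has no atom, and it is the Poisson integral of its boundary values. The right side of \eqref{Cim} therefore equals
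\[
\iint\Pi_z(x)\,\Pi_{z'}(y)\,\Gr\big(\omega_t(x),\omega_s(y)\big)\,dx\,dy.
\]
The nonnegative kernel in this integral vanishes outside $[-1,1]^2$, and so it is integrable. Expand $\Pi_z(x)=-\pi^{-1}\sum_{k\ge1}x^{k-1}\Im z^{-k}$ and compare coefficients with \eqref{Cim}. This proves the formula for $f=x^k$ and $g=x^l$. Both sides are continuous in the $C^1$ norm, so it holds in general. The last assertion follows from $\theta\sigma^2\to1$. \qed

\section{High temperature}\label{S5}
This section proves parts (ii) and (iii) of Theorem \ref{TCov}. The expansion in Lemma \ref{Ljack} will be used again at zero temperature.

\subsection{Jack polynomials in two variables}
Let $J_\lambda(\cdot;\theta)$ be the monic Jack polynomial, whose parameter in \cite{Mac} is $1/\theta$. Put $[\alpha]_\lambda=\prod_i(\alpha-(i-1)\theta)_{\lambda_i}$. Iterating the integral formula of Okounkov and Olshanski \cite[Section 6]{OO} gives, for $n\le n'$ and $\lambda$ with at most $n'$ parts,
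\begin{equation}\label{OO}
\E\big[J_\lambda(x^n;\theta)\mid x^{n'}\big]=\frac{[n\theta]_\lambda}{[n'\theta]_\lambda}J_\lambda(x^{n'};\theta).
\end{equation}
We also need three formulas from \cite[Chapter VI]{Mac}. For certain constants $b_\lambda(\theta)$, and with $d=p-q\geq 0$,
\begin{gather}
\prod_{i,j}(1-x_iz_j)^{-\theta}=\sum_\lambda b_\lambda J_\lambda(x;\theta)J_\lambda(z;\theta),\qquad\prod_{i,j}(1+x_iz_j)=\sum_\lambda J_\lambda(x;\theta)J_{\lambda'}(z;1/\theta),\label{cauchy}\\
J_{(p,q)}(z_1,z_2;\epsilon)=\sum_{j=0}^d\binom dj\frac{(\epsilon)_j(\epsilon)_{d-j}}{(\epsilon)_d}z_1^{p-j}z_2^{q+j}.\label{two}
\end{gather}
Let $T_\epsilon^{\alpha,\gamma}$ be the linear operator on symmetric series in $z_1,z_2$ that multiplies $J_{(p,q)}(z_1,z_2;\epsilon)$ by
\[
\frac{(\alpha)_p(\alpha-\epsilon)_q}{(\gamma)_p(\gamma-\epsilon)_q}.
\]

\begin{lemma}\label{Ljack}
Let $\Phi(z)=\sum_k\phi_kz^k$. As $\epsilon\to0$,
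\[
[z_1^kz_2^l]\ T_\epsilon^{\alpha,\gamma}\big(\Phi(z_1)\Phi(z_2)\big)=\chi_k\chi_l\phi_k\phi_l+\epsilon V_{kl}(\alpha,\gamma;\phi)+O(\epsilon^2),
\]
locally uniformly in $\alpha,\gamma>0$ and the $\phi_j$. The expansion also holds if $\alpha=-n$, $\gamma=-N$, $k,l\le n\le N$ and $\deg\Phi\le N$. In that case the products in \eqref{V} that contain $\phi_j$ with $j>N$ are read as zero.
\end{lemma}

\begin{proof}
Let $M_{pq}$ be the monomial symmetric function. By \eqref{two},
\[
J_{(p,q)}=M_{pq}+\epsilon\sum_{k+l=p+q,\ k,l>q}\Big(\frac1{k-q}+\frac1{l-q}\Big)z_1^kz_2^l+O(\epsilon^2).
\]
Its eigenvalue is $\chi_p\chi_q+O(\epsilon)$. So for $q<\min(k,l)$ and $p=k+l-q$, the coefficient of $z_1^kz_2^l$ in $T_\epsilon^{\alpha,\gamma}M_{pq}$ is
\[
\epsilon\Big(\frac1{k-q}+\frac1{l-q}\Big)(\chi_p\chi_q-\chi_k\chi_l)+O(\epsilon^2).
\]
For $q=\min(k,l)$ the coefficient is the eigenvalue itself, which equals
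\[
\chi_k\chi_l\Big(1-\epsilon\sum_{i=0}^{q-1}\Big(\frac1{\alpha+i}-\frac1{\gamma+i}\Big)\Big)+O(\epsilon^2).
\]
For larger $q$ it is zero. Now use $\Phi(z_1)\Phi(z_2)=\sum_{p\ge q}\phi_p\phi_qM_{pq}$.
\end{proof}

\subsection{Proof of Theorem \ref{TCov}(ii) and (iii)}
Let $0<\gamma<\infty$, and write
\[
g^n(z)=\sum_kg_k^nz^k=\prod_i(1-zx_i^n)^{-\theta}=\exp\Big(\sum_j\theta p_j^n\frac{z^j}j\Big).
\]
By \eqref{OO} and \eqref{cauchy}, $g_k^n/(n\theta)_k$ is a martingale as $n$ decreases, and
\[
\E[g^n(z_1)g^n(z_2)]=T_\theta^{n\theta,N\theta}\big(g^N(z_1)g^N(z_2)\big).
\]
We have $g_k^N\to\phi_k$ and $\theta\to0$. Hence $\E g_k^{n_t}\to\phi_k(\gamma t)_k/(\gamma)_k$, and Lemma \ref{Ljack} gives
\begin{equation}\label{gcov}
\frac1\theta\Cov(g_k^{n_t},g_l^{n_s})=\frac{(n_s\theta)_l}{(n_t\theta)_l}\cdot\frac1\theta\Cov(g_k^{n_t},g_l^{n_t})\to\frac{(\gamma s)_l}{(\gamma t)_l}V_{kl}(\gamma t,\gamma;\phi).
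\end{equation}
On the other hand, $g_k^n$ is a fixed polynomial in the bounded vector $\theta p^n=\theta\E p^n+\theta\sigma X^n$, and $\theta\sigma\to0$. By Taylor's formula and Proposition \ref{Ppoly}, the variables $(g_k^{n_t}-\E g_k^{n_t})/(\theta\sigma)$ converge jointly to $W_k(t)$ and are bounded in $L^4$. So their covariances converge. Since $\theta\sigma^2\to\gamma/(1+\gamma)$, equation \eqref{gcov} proves (ii).

If $\gamma=0$, then $\delta(t)=1$. We have $L_k(y,y^2,\dots)=y^k$, so Lemma \ref{Lloop} gives $\mathsf b_k=m_k$ and $\mathsf S_{kl}=m_{k+l}-m_km_l$. Hence $\mu_t=t\mu$ and $U(t,v)=(t/v)I$. Part (iii) follows from \eqref{C}, because $\int_t^1ts\,v^{-2}dv=s(1-t)$. \qed

\section{Zero temperature}\label{S6}
We now prove Theorem \ref{TZero}. After deducing part (i), we derive exact formulas for the covariance and the variance of $\xi$. We then evaluate them by the saddle point method.

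\subsection{Proof of Theorem \ref{TZero}(i)}
Fix $N$. As $\theta\to\infty$, the vectors $\sqrt\theta\,(w_i^n-1/n)_i$ are bounded in $L^4$. They converge to independent Gaussians with covariances $n^{-2}(\mathbf 1\{i=j\}-1/n)$. So the delta method applies, with convergence of the first two moments, to any bounded function of the weights that is differentiable at the uniform weights.

In particular, for continuous $\varphi$, the variable $\langle h_N,\varphi\rangle$ converges as $\theta\to\infty$ to $\int_0^1\sum_i\xi_i^{n_t}\varphi(\bar x_i^{n_t},t)\,dt$. The limit inherits \eqref{L2}, which gives tightness in $H^{-p}$ as before. Given $\varphi$, choose $\theta_N\ge1$ so large that these two variables are within L\'evy distance $1/N$. Theorems \ref{TCLT} and \ref{TCov}(i), applied along $\theta_N$, identify the limit. \qed

\subsection{Exact formulas}
For $n\le l$, the row $\bar x^n$ is a function of the row $\bar x^l$. Let $K_{ik}^{n,l}=\partial\bar x_i^n/\partial\bar x_k^l$, which is nonnegative by Lemma \ref{Lder}. Let $u_k^l$ be the numbers in \eqref{pf} for $R=\bar P_l/\bar P_{l+1}$.

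\begin{lemma}\label{Lexact}
For $n\le m<N$ and $n\le l<N$,
\begin{equation}\label{cov}
\Cov(\xi_i^n,\xi_j^m)=\sum_{l'=m}^{N-1}\frac1{l'+1}\sum_kK_{ik}^{n,l'}K_{jk}^{m,l'}u_k^{l'},\qquad\sum_kK_{ik}^{n,l}u_k^l=u_i^n.
\end{equation}
If $r=N-n$ and $P_N(\bar x_i^n+\zeta)=\sum_jc_j\zeta^j$, then
\begin{equation}\label{var}
u_i^n=-\frac{(n+1)\,c_{r-1}}{r(r+1)\,c_{r+1}},\qquad\Var\xi_i^n=-\frac2{(r+1)^2c_{r+1}^2}\sum_{j\ge1}\frac{c_{r+j}c_{r-j}}j.
\end{equation}
\end{lemma}

\begin{proof}
By the delta method and Lemma \ref{Lder}, $\xi^l=K^{l,l+1}\xi^{l+1}+\eta^l$, where the $\eta_k^l$ are independent Gaussians with variances $u_k^l/(l+1)$. This gives the first identity.

Let $\bar a$ be the mean of the top row, which is also the mean of each $\bar x^l$. By \eqref{pf}, moving the roots of $\bar P_l$ with velocities $u_k^l$ changes $\bar P_l$ at the rate $E_l=\bar P_{l+1}-(z-\bar a)\bar P_l$. Since $\bar P_l'=l\bar P_{l-1}$, we have $E_l'=lE_{l-1}$. This proves the second identity. The third is the residue formula $u_i^n=-\bar P_{n+1}(\bar x_i^n)/\bar P_n'(\bar x_i^n)$.

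For the last identity, translate so that $\bar x_i^n=0$. Let $\Phi(z)=\prod_k(1+za_k)$, so that $\phi_k=(-1)^kc_{N-k}$ and $\phi_n=0$. By \eqref{OO} and the second formula in \eqref{cauchy},
\[
\E\prod_k(1+z_1x_k^n)(1+z_2x_k^n)=T_{1/\theta}^{-n,-N}\big(\Phi(z_1)\Phi(z_2)\big).
\]
Take the coefficient of $z_1^nz_2^n$. Here $\chi_p=0$ for $n<p\le N$, so Lemma \ref{Ljack} gives
\[
\lim_{\theta\to\infty}\theta\,\E P_n(0)^2=-2\chi_n^2\sum_{j\ge1}\frac{c_{r+j}c_{r-j}}j.
\]
By the delta method, the left side equals $\bar P_n'(0)^2\Var\xi_i^n$. Finally, $\bar P_n'(0)=\chi_n(r+1)c_{r+1}$.
\end{proof}

\subsection{Taylor coefficients of real-rooted polynomials}

\begin{lemma}\label{Lsaddle}
Let $Q_N$ be monic polynomials with all roots in $[-1,1]$. Suppose that their root counting measures, divided by $N$, converge to $\nu$. Let $x_N\to x$ be real and $r/N\to\alpha\in(0,\nu(\R))$. Suppose that $\zeta\in\HH$ satisfies $\zeta\int\frac{\nu(dy)}{x+\zeta-y}=\alpha$. Then there are points $R_Ne^{\ii\vartheta_N}\to\zeta$ such that
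\[
f_N(\vartheta)=\frac{Q_N(x_N+R_Ne^{\ii\vartheta})}{2\pi(R_Ne^{\ii\vartheta})^r}\qquad\text{and}\qquad I_N=\int_0^\pi f_N(\vartheta)\,d\vartheta
\]
satisfy, for large $N$ and some constants $c,C>0$,
\begin{equation}\label{gauss}
|f_N(\vartheta)|\le C|I_N|\sqrt N\,e^{-cN(\vartheta-\vartheta_N)^2},\qquad0\le\vartheta\le\pi.
\end{equation}
Consequently the Taylor coefficients $d_j$ of $Q_N$ at $x_N$ satisfy $|d_{r+j}|\le C|I_N|R_N^{-j}$ for all $j$. For each fixed $j$,
\begin{equation}\label{cos}
d_{r+j}=2\Re(I_N\zeta^{-j})+o(|I_N|).
\end{equation}
\end{lemma}

\begin{proof}
On $\HH$, the functions $S_N(z)=N^{-1}(\log Q_N(x_N+z)-r\log z)$ converge locally uniformly to a function $S$ with $S'(\zeta)=0$. For real $b$, the expression
\[
\log|Re^{\ii\vartheta}-b|=\tfrac12\log(R^2-2Rb\cos\vartheta+b^2)
\]
is concave in $\cos\vartheta$, with second derivative at most $-2R^2b^2/(R+|b|)^4$. The measure $\nu$ is not concentrated at $x$, since $\alpha<\nu(\R)$. So on circles of radius close to $|\zeta|$, the functions $\Re S$ and $\Re S_N$ are uniformly strictly concave in $\cos\vartheta$.

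It follows that $\Re(\zeta^2S''(\zeta))>0$. By Hurwitz's theorem, $S_N$ has a critical point $R_Ne^{\ii\vartheta_N}\to\zeta$. Concavity on the circle of radius $R_N$ gives
\[
|f_N(\vartheta)/f_N(\vartheta_N)|\le e^{-c'N(\cos\vartheta-\cos\vartheta_N)^2}\le e^{-cN(\vartheta-\vartheta_N)^2}.
\]
By dominated convergence, $\sqrt N\,I_N/f_N(\vartheta_N)\to\int_\R e^{-\zeta^2S''(\zeta)y^2/2}dy\ne0$. This proves \eqref{gauss}. The remaining claims follow from Cauchy's formula $d_{r+j}=2R_N^{-j}\Re\int_0^\pi f_N(\vartheta)e^{-\ii j\vartheta}d\vartheta$.
\end{proof}

\begin{lemma}\label{Lkernel}
Suppose that $(\bar x_i^n,n/N)\to(x,s)\in\mathcal D$. Write $\omega=\Omega(x,s)$ and $\rho=\rho(x,s)$.
\begin{enumerate}
\item[(a)] If $l/N\to v\in(s,1]$, then $N\rho K_{ik}^{n,l}-\Pi_{z_v(\omega)}(\bar x_k^l)\to0$ uniformly in $k$.
\item[(b)] We have $u_i^n=O(1/N)$.
\item[(c)] For each $\epsilon>0$, we have $K_{ik}^{n,l}=O(1/N)$ uniformly over $l\ge n$ and $k$ with $|\bar x_k^l-x|\ge\epsilon$.
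\end{enumerate}
\end{lemma}

\begin{proof}
Put $x_N=\bar x_i^n$, $y=\bar x_k^l$, $r=l-n$ and $Q(z)=\bar P_l(z)/(z-y)$. Let $c_j$ and $d_j$ be the Taylor coefficients of $\bar P_l$ and $Q$ at $x_N$. Differentiating the equation $\bar P_l^{(r)}(x_N)=0$ in $y$ gives
\begin{equation}\label{K}
K_{ik}^{n,l}=\frac{Q^{(r)}(x_N)}{\bar P_l^{(r+1)}(x_N)}=\frac{d_r}{(r+1)c_{r+1}}.
\end{equation}

(a) It suffices to treat an arbitrary sequence $k=k(N)$. Let $z=z_v(\omega)\in\HH$ and $\zeta=z-x=(v-s)/G(\omega)$. By Remark \ref{Rlln} and \eqref{char}, Lemma \ref{Lsaddle} applies to $Q$ with $\nu=\mu_v$ and $\alpha=v-s$. Since $c_j=d_{j-1}+(x_N-y)d_j$, we get
\[
c_{r+j}=2\Re\big(I_N(z-y)\zeta^{-j}\big)+o(|I_N|).
\]
As $c_r=0$, we have $I_N(z-y)=\ii\Lambda(1+o(1))$ for a real $\Lambda$ comparable to $|I_N|$ in modulus. Hence
\[
d_r\sim2\Lambda\,\pi\Pi_z(y),\qquad c_{r+1}\sim-2\Lambda\Im\frac1\zeta=\frac{2\Lambda\pi\rho}{v-s}.
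\]
Substituting into \eqref{K} proves (a).

(b) Take $l=N$, and apply Lemma \ref{Lsaddle} to $P_N$ itself, with $\zeta=(1-s)/G(\omega)$. Now $2\Re I_N=c_r=0$, so $I_N=\ii\Lambda$ with $\Lambda$ real. By \eqref{cos},
\begin{equation}\label{top}
c_{r+j}=-2\Lambda\big(\Im\zeta^{-j}+o(1)\big).
\end{equation}
Thus $c_{r-1}/c_{r+1}\to-|\zeta|^2$, and (b) follows from \eqref{var}.

(c) We first find a second root of $\bar P_n$ near $x_N$, keeping the notation of (b). For real $\tau$, the value $\bar P_n(x_N+\tau/N)$ is a fixed multiple of
\[
\frac1{2\Lambda}\sum_{j\ge0}\binom{r+j}jc_{r+j}\frac{\tau^j}{N^j}.
\]
We have $\binom{r+j}j\le N^j/j!$ in all nonzero terms, and $|c_{r+j}|\le C|\Lambda|R_N^{-j}$. By \eqref{top} and dominated convergence, the sum tends to $-\Im e^{\tau G(\omega)}$. This limit changes sign at $\tau=1/\rho$. So $\bar P_n$ has a root $x_N'\ne x_N$ with $|x_N'-x_N|\le C/N$.

Now let $l$ be general and $|y-x|\ge\epsilon$. If $l=n$, the kernel vanishes for large $N$. Otherwise $B=Q^{(r-1)}$ has simple real roots $b$, and
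\[
\bar P_l^{(r)}=(z-y)B'+rB=(z-y)BM,\qquad M(z)=\frac r{z-y}+\sum_b\frac1{z-b}.
\]
For large $N$, neither $x_N$ nor $x_N'$ equals $y$. Neither is a root of $B$, since such a root would be double. So both are zeros of $M$. As $M$ decreases between its poles, it has a pole between them, and therefore $-M'(x_N)\ge N^2/C^2$. From $B'(x_N)/B(x_N)=r/(y-x_N)$ and \eqref{K},
\[
K_{ik}^{n,l}=\frac r{(y-x_N)^2\,(-M'(x_N))}=O(1/N).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{TZero}(ii) and (iii)}
By symmetry we may assume $n\le m$. Write $\mathsf a=(x,s)$ and $\mathsf a'=(x',t)$, so that $s\le t$. Let $\omega=\Omega(\mathsf a)$ and $\omega'=\Omega(\mathsf a')$.

\smallskip
\noindent\textbf{Step 1.} We show that the quantities
\[
A_l=N^2\rho(\mathsf a)\rho(\mathsf a')\sum_kK_{ik}^{n,l}K_{jk}^{m,l}u_k^l,\qquad m\le l<N,
\]
are uniformly bounded. If $s<t$, Lemma \ref{Lkernel}(a) gives $K_{ik}^{n,l}=O(1/N)$ for all $k$ and $l\ge m$. If $s=t$, then $x\ne x'$, and Lemma \ref{Lkernel}(c) shows that for each $k$ one of the two kernels is $O(1/N)$. In both cases, the second identity in \eqref{cov} gives $A_l\le CN(u_i^n+u_j^m)$. This is $O(1)$ by Lemma \ref{Lkernel}(b).

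\smallskip
\noindent\textbf{Step 2.} Let $l/N\to v\in(t,1)$. By \eqref{pf} and Remark \ref{Rlln}, the measures $\sum_ku_k^l\delta_{\bar x_k^l}$ converge weakly to the measure $\upsilon_v$ with Stieltjes transform $z-\int y\,\mu(dy)-v/G_v(z)$. Put $z=z_v(\omega)$ and $z'=z_v(\omega')$, which are distinct by Lemma \ref{Lmap}. Lemma \ref{Lkernel}(a) gives
\[
A_l\to\int\Pi_z\Pi_{z'}\,d\upsilon_v=\frac1{2\pi^2}\Re\int\Big(\frac1{(z-y)(\overline{z'}-y)}-\frac1{(z-y)(z'-y)}\Big)\upsilon_v(dy).
\]
The integral of $(z-y)^{-1}(z'-y)^{-1}$ against $\upsilon_v/v$ is the left side of \eqref{rate}, and likewise with $\overline{z'}$ in place of $z'$. So the limit of $A_l$ equals
\[
\frac v{2\pi^2}\,\partial_v\Gr\big(z_v(\omega),z_v(\omega')\big).
\]
By \eqref{cov}, Step 1 and bounded convergence,
\[
N^2\rho(\mathsf a)\rho(\mathsf a')\Cov(\xi_i^n,\xi_j^m)\to\frac1{2\pi^2}\int_t^1\partial_v\Gr\big(z_v(\omega),z_v(\omega')\big)\,dv.
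\]
The upper endpoint contributes $\Gr(\omega,\omega')$. The lower endpoint contributes zero, because $z_t(\omega')=x'$ is real and differs from $z_t(\omega)$. This proves (ii).

\smallskip
\noindent\textbf{Step 3.} We use the notation of the proof of Lemma \ref{Lkernel}(b). Cauchy's formula and the Fourier series $\log|1-e^{\ii\vartheta}|^2=-\sum_{j\ne0}e^{\ii j\vartheta}/|j|$ give
\[
-2\sum_{j\ge1}\frac{c_{r+j}c_{r-j}}j=\int_{-\pi}^\pi\!\int_{-\pi}^\pi f_N(\vartheta)f_N(\vartheta')\log|e^{\ii\vartheta}-e^{\ii\vartheta'}|^2\,d\vartheta\,d\vartheta'.
\]
On $[0,\pi]^2$, write the logarithm as $-\log N+\log(N|e^{\ii\vartheta}-e^{\ii\vartheta'}|^2)$. By \eqref{gauss}, this square contributes
\[
-I_N^2\log N+O(|I_N|^2)=\Lambda^2(\log N+O(1)).
\]
Since $f_N(-\vartheta)=\overline{f_N(\vartheta)}$, the square $[-\pi,0]^2$ contributes the complex conjugate. On the other two squares the logarithm is integrable, and it is bounded near $\pm(\vartheta_N,-\vartheta_N)$. So they contribute $O(\Lambda^2)$. The total is $2\Lambda^2(\log N+O(1))$.

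By \eqref{top}, $(r+1)c_{r+1}\sim2\pi\Lambda\rho(\mathsf a)N$. Substituting both estimates into \eqref{var} proves (iii). \qed

\end{document}
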